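\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\lan}{\langle}
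\newcommand{\ran}{\rangle}

\title{Theta-lifts over dual numbers as Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve over $k[\eps]/(\eps^2)$, where $k$ is a finite field of odd characteristic.
We give a short proof of the theorem of Kazhdan and Polishchuk that theta-lifting from double coverings of $C$
produces every regular elliptic summand of $\Sc(\SL_2(F)\backslash \SL_2(\A_C))$, and hence all strongly cuspidal functions.
Once the adeles of $C$ are split, a theta-lift becomes a Poincar\'e series built from an arbitrary test function on the
usual adelic group, and the theorem follows from a partition of unity.
\end{abstract}

\maketitle

\section{Introduction}

Theta series of binary quadratic forms are a classical source of cusp forms on $\SL_2$. For a curve $C_0$ over a finite
field $k$ they are attached to double coverings of $C_0$, and the cusp forms they give are quite special.
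Kazhdan and Polishchuk \cite{KP} showed that they give much more when $C_0$ is replaced by a curve $C$ over
$A=k[\eps]/(\eps^2)$. The purpose of this note is to simplify the proof of their theorem.

Let $F$ be the generic stalk of $\OO_C$ and $\A=\A_C$ the ring of adeles, and let $F_0$ and $\A_0$ be their analogs for
the reduction $C_0$. Set $G=\SL_2$, $\fg=\mathfrak{sl}_2$. Braverman, Kazhdan and Polishchuk \cite{BKP} decomposed the space
$$\Sc:=\Sc(G(F)\backslash G(\A))$$
of compactly supported locally constant functions into summands $\Sc_\Om$, indexed by the $G(F_0)$-orbits $\Om$ in
$\fg\otimes\om_{C_0}(F_0)$. The strongly cuspidal functions form the sum of the $\Sc_\Om$ with $\Om$ regular elliptic.

Consider a double covering $\wt{C}\to C$, a line bundle $\LL$ on $\wt{C}$ with a generic isomorphism
$\alpha:\Nm(\LL)\to\om_{C/A}$, and a nonzero antiinvariant rational differential $c_0$ on $\wt{C}_0$. To these data \cite{KP} attaches
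a theta-lifting operator $\kappa_{\LL,c_0}$ and an orbit $\Om_{\LL,c_0}$. The main result of \cite{KP} (Theorems 4.20 and 4.23) says
that $\kappa_{\LL,c_0}$ takes values in $\Sc_{\Om_{\LL,c_0}}$, and that for each regular elliptic $\Om$ the data can be chosen so that
the image is all of $\Sc_\Om$. We prove that {\it the image of $\kappa_{\LL,c_0}$ is $\Sc_{\Om_{\LL,c_0}}$ for all such data, and every
regular semisimple orbit occurs} (see Theorem \ref{main-thm}). The elliptic orbits are those coming from connected coverings.

The proof in \cite{KP} first develops a local theory in a space of twisted functions. It then identifies the source of $\kappa_{\LL,c_0}$
with an induced representation, maps it onto a second induced representation involving the stabilizer of a point of $\Om$,
and identifies the latter with $\Sc_\Om$ by the Mackey theory of \cite[Lem.\ 3.13]{BKP} (since generalized by Wong \cite{Wong}).
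The covering is obtained from a classification of orbits and a lifting argument in the Picard group.

Two observations make these steps unnecessary. First, the theorem depends only on the pair $F\subset\A$, and this pair is isomorphic to
$F_0[\eps]\subset\A_0[\eps]$ even when $C$ is a nontrivial deformation. So we can work globally from the start, with ordinary Schwartz spaces
over $\A_0$. In these coordinates the theta-lift takes the form
$$(1+\eps X)g\ \mapsto\ \sum_{\ga\in G(F_0)}h(\ga g)\,\psi_0\bigl(\tr(\ga^{-1}\eta\ga X)\bigr),$$
where $\eta\in\Om$, $\psi_0$ is a character of $\A_0/F_0$, and $h\in\Sc(G(\A_0))$ is arbitrary. Second, a partition of unity turns
the Fourier expansion in $X$ of any $f\in\Sc_\Om$ directly into such a series, with no reference to the stabilizer of $\eta$.

Several ingredients are borrowed. The expansion in $X$ is from \cite{BKP}. From \cite[Sec.\ 4.1]{KP} we take the use of the partial Fourier transform
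(a classical device, see \cite[Prop.\ 1.6]{JL}), the quadratic map $v\mapsto\eta(v)$, and the fact that a certain quadric is a $G$-torsor.
The splitting is elementary deformation theory. Its local form is noted in \cite[Sec.\ 4.1.1]{KP}, and groups over local dual numbers are
studied in \cite{KY}. The partition of unity is the one in the standard proof that averaging over a discrete subgroup is surjective; a related
argument appears in \cite[Lem.\ 4.22]{KP}. We use the definitions of \cite{BKP} and \cite{KP}, but none of their results.

In Sec.\ \ref{aut-sec} we split the adeles and show that $\Sc_\Om$ consists of Poincar\'e series. In Sec.\ \ref{theta-sec} we
compute the theta-lifts and deduce the theorem.

\medskip

\noindent{\it Convention.}
The characteristic of $k$ is odd. We use the following standard facts (see \cite[Ch.\ IV and VII]{Weil}). The subgroup $F_0\subset\A_0$
is discrete and cocompact. If $\psi_0$ is a nontrivial character of $\A_0/F_0$, then the characters of this group are the
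$x\mapsto\psi_0(\beta x)$ with $\beta\in F_0$. If $W$ is a finite-dimensional $F_0$-space with a nondegenerate symmetric pairing and $W(\A_0)=W\otimes\A_0$,
then Fourier inversion and Poisson summation hold with no extra constants for the measure giving $W(\A_0)/W$ volume $1$.
We always use this measure.

\section{Automorphic functions over dual numbers}\label{aut-sec}

\subsection{Splitting of the adeles}

Let $C$ be a smooth proper curve over $A$ with irreducible reduction $C_0$. For a closed point $p$, let $F_p$ be the total ring of
fractions of $\hat{\OO}_{C,p}$. Then $\A$ is the restricted product of the $F_p$ with respect to the $\hat{\OO}_{C,p}$.
Write $\om=\om_{C/A}$ and fix a nontrivial character $\psi$ of $k$. Applying $\psi$ to the coefficient of $\eps$ in the sum of residues gives
a character $\psi_C$ of $\om(\A)/\om(F)$. On $\eps\,\om(\A)\simeq\om_{C_0}(\A_0)$ it is the usual character
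$\psi_{C_0}=\psi\circ\sum_p\Res_p$.

\begin{lemma}\label{split-lem}
(i) There is an isomorphism of topological $A$-algebras $\A\simeq\A_0[\eps]$ that is the identity modulo $\eps$ and takes $F$ onto $F_0[\eps]$.

\noindent
(ii) Fix such an isomorphism. Then $\om(F)$ has a generator $\varpi$, with reduction $\varpi_0$, such that for $a,b\in\A_0$,
$$\psi_C((a+\eps b)\varpi)=\psi_0(b), \ \ \text{where } \ \psi_0(b):=\psi_{C_0}(b\varpi_0).$$
\end{lemma}

\begin{proof}
(i) Cover $C$ by nonempty affine opens $U_1,\ldots,U_n$. Since $C_0$ is smooth over $k$, the reduction map on $\OO(U_i)$ has a $k$-algebra
section $s_i$. By flatness, $s_i$ identifies $U_i$ with the trivial deformation of its reduction. Thus $s_i$ gives $F\simeq F_0[\eps]$, and for $p\in U_i$ it gives
an isomorphism $F_p\simeq F_{0,p}[\eps]$ matching the rings of integers.

On $F_0$ we have $s_1=s_i+\eps\partial_i$ for a $k$-derivation $\partial_i$, that is, a rational vector field on $C_0$.
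A rational vector field acts continuously on each completion $F_{0,p}$. Hence $s_1$ gives a topological isomorphism $F_p\simeq F_{0,p}[\eps]$
for every $p$. These isomorphisms match the rings of integers for $p\in U_1$, hence for almost all $p$, and we take their restricted product.

\noindent
(ii) Start with any generator $\varpi$. The character $a\mapsto\psi_C(a\varpi)$ of $\A_0/F_0$ equals $\psi_0(\beta a)$ for some $\beta\in F_0$.
Replace $\varpi$ by $(1-\eps\beta)\varpi$.
\end{proof}

From now on we identify $\A=\A_0[\eps]$ and $F=F_0[\eps]$, and we use $\varpi$ and $\varpi_0$ to identify differentials with functions.
Thus $\psi_C(a+\eps b)=\psi_0(b)$, and our orbits lie in $\fg(F_0)$.

\subsection{Orbit decomposition and Poincar\'e series}

Set $\Ga=G(F_0)$. For $\eta,X\in\fg(\A_0)$ and $g\in G(\A_0)$ put $\eta^g=g^{-1}\eta g$ and $\psi_\eta(X)=\psi_0(\tr(\eta X))$, so that
\begin{equation}\label{adj-eq}
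\psi_\eta(gXg^{-1})=\psi_{\eta^g}(X).
\end{equation}
Each element of $G(\A)$ is uniquely of the form $(1+\eps X)g$, and we write $f(X,g)$ for the value of a function $f$ at this element.
Left $G(F)$-invariance of $f$ means that
\begin{equation}\label{inv-eq}
f(X+Y,g)=f(X,g)=f(\ga X\ga^{-1},\ga g) \ \ \text{ for } Y\in\fg(F_0),\ \ga\in\Ga.
\end{equation}
Hence every $f\in\Sc$ has a Fourier expansion on the compact group $\fg(\A_0)/\fg(F_0)$,
\begin{equation}\label{Four-eq}
f(X,g)=\sum_{\xi\in\fg(F_0)}f_\xi(g)\psi_\xi(X), \ \ \text{ with } \ f_\xi(\ga g)=f_{\xi^\ga}(g) \text{ for } \ga\in\Ga.
\end{equation}
The coefficients $f_\xi$ are locally constant. Only finitely many of them are nonzero on a given compact set $D\subset G(\A_0)$, because
the functions $f(\cdot,g)$, $g\in D$, are invariant under a common open subgroup.

For a $\Ga$-orbit $\Om\subset\fg(F_0)$, the space $\Sc_\Om$ consists of the $f\in\Sc$ with $f_\xi=0$ for $\xi\notin\Om$.
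(The projector onto $\Sc_\Om$ used in \cite{BKP} and \cite{KP} keeps the terms of \eqref{Four-eq} with $\xi\in\Om$.)
The orbit of $\eta$ is {\it regular semisimple} if $\det\eta\neq0$, and {\it regular elliptic} if $-\det\eta$ is not a square in $F_0$.

For $\eta\in\fg(F_0)$ and $h\in\Sc(G(\A_0))$ define the {\it Poincar\'e series}
\begin{equation}\label{P-eq}
P_\eta(h)(X,g)=\sum_{\ga\in\Ga}h(\ga g)\,\psi_{\eta^\ga}(X).
\end{equation}

\begin{prop}\label{P-prop}
For every orbit $\Om$ and every $\eta\in\Om$, the image of $P_\eta$ is $\Sc_\Om$. Moreover, $\Sc=\bigoplus_\Om\Sc_\Om$.
\end{prop}

\begin{proof}
The sum \eqref{P-eq} is locally finite, since $\Ga$ is discrete, and it satisfies \eqref{inv-eq} by \eqref{adj-eq}. Its support in
$G(F)\backslash G(\A)$ lies in the image of the compact set $(\fg(\A_0)/\fg(F_0))\times\operatorname{supp}(h)$. So $P_\eta(h)\in\Sc_\Om$.
For $\delta\in\Ga$ we have $P_{\eta^\delta}(h)=P_\eta(h(\delta^{-1}\cdot))$, so the image of $P_\eta$ depends only on $\Om$.

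Now let $f\in\Sc$. Choose a compact open $D\subset G(\A_0)$ such that $f(X,g)=0$ for $g\notin\Ga D$. Define $\rho\in\Sc(G(\A_0))$ by
$\rho(g)=1/|\Ga g\cap D|$ for $g\in D$, and $\rho=0$ outside $D$. Then $\sum_\ga\rho(\ga g)=1$ on $\Ga D$. Only finitely many of the functions
$\rho f_\xi$ are nonzero, and \eqref{adj-eq}, \eqref{Four-eq} and \eqref{inv-eq} give
$$\sum_\xi P_\xi(\rho f_\xi)(X,g)=\sum_{\ga\in\Ga}\rho(\ga g)f(\ga X\ga^{-1},\ga g)=f(X,g).$$
If $f\in\Sc_\Om$, only $\xi\in\Om$ contribute, so $f$ is in the image of $P_\eta$. In general the formula shows that $\Sc$ is the sum of the $\Sc_\Om$.
The sum is direct by uniqueness of Fourier coefficients.
\end{proof}

A function $f\in\Sc$ is {\it strongly cuspidal} if
$\int_{\A_0/F_0}f\bigl(X+\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right),g\bigr)dz=0$ for all $X$ and $g$.

\begin{lemma}[cf.\ {\cite[Sec.\ 2.1]{KP}}]\label{cusp-lem}
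The strongly cuspidal functions form the sum of the $\Sc_\Om$ over the regular elliptic orbits.
\end{lemma}

\begin{proof}
The integral keeps exactly those terms of \eqref{Four-eq} for which $\xi$ is upper triangular. By the second formula in \eqref{Four-eq},
these all vanish if and only if $f_\xi=0$ for every $\xi$ conjugate to an upper triangular matrix, that is, whenever $-\det\xi$ is a square.
\end{proof}

\section{Theta correspondence over dual numbers}\label{theta-sec}

\subsection{Setup}\label{setup-sec}

Let $\wt{C}\to C$ be a flat double covering of smooth curves over $A$, with involution $\iota$. We allow $\wt{C}$ to be disconnected.
Let $K\supset F$ and $K_0\supset F_0$ be the corresponding quadratic algebras. Let $\LL$ be a line bundle on $\wt{C}$ and
$\alpha:\Nm(\LL)\to\om$ a generic isomorphism. The free $K$-module $V=\LL(K)$ of rank $1$ carries the quadratic form $q=\alpha\circ\Nm$, with
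values in $\om(F)=F$. Put $\lan x,y\ran=q(x+y)-q(x)-q(y)$.

Write $K=F[\sqrt d]$ with $d\in F^*$, and use a generator of $V$ to identify $V=K$ and $q=\la\Nm$ with $\la\in F^*$.
Since $1+\eps b=(1+\eps b/2)^2$, we can rescale $\sqrt d$ and the generator so that $d,\la\in F_0^*$. Then
$$V=V_0[\eps], \ \ \ V(\A):=V\otimes_F\A=V_0(\A_0)\oplus\eps V_0(\A_0), \ \ \text{ where } V_0=K_0=F_0[\sqrt d],$$
and $q$ is extended from $V_0$. Antiinvariant rational differentials on $\wt{C}_0$ are identified, by means of $\varpi_0$, with elements of the line
$K_0^-=F_0\sqrt d$. We fix a nonzero $c_0\in K_0^-$.

The {\it Weil representation} $r$ of $G(\A)$ on $\Sc(V(\A))$ is characterized by
\begin{equation}\label{Weil-eq}
r\begin{pmatrix}1&z\\0&1\end{pmatrix}\Phi(x)=\psi_C(zq(x))\Phi(x), \ \ \ \
r\begin{pmatrix}0&1\\-1&0\end{pmatrix}\Phi(x)=\int_{V(\A)}\psi_C(\lan x,y\ran)\Phi(y)dy,
\end{equation}
where $z\in\A$, and $dy$ is the product measure, which is self-dual. These matrices generate
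$G(\A)$,\footnote{Let $(a,c)$ be the first column of an element of $G(\A)$. As the rings $F_p$ and $\hat{\OO}_{C,p}$ are local, $c+za$ is an idele for some $z$ with all
$z_p\in\{0,1\}$. A matrix in $G(\A)$ with invertible lower left entry is a product of three unipotent triangular matrices.}
so $r$ is unique. Its existence is part of Proposition \ref{F-prop}. The {\it theta series} of $\Phi$ is the function
$$\theta_\Phi(g)=\sum_{x\in V}r(g)\Phi(x), \ \ \ g\in G(\A).$$

For $a\in K_0^-(\A_0)$, the idele $1+\eps a$ has norm $1$, and we put $\Phi^a(x)=\Phi((1+\eps a)x)$. This action commutes with \eqref{Weil-eq}, and
the map $\Phi\mapsto\theta_\Phi$ factors through the $K_0^-$-coinvariants of $\Sc(V(\A))$. The compact group $K_0^-(\A_0)/K_0^-$ acts on these coinvariants.
Following \cite[Sec.\ 4.3.1]{KP}, let $\FF_{\LL,c_0}$ be the isotypic summand for the character $a\mapsto\psi_0(ac_0)$, and let
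$\kappa_{\LL,c_0}$ be the restriction of $\Phi\mapsto\theta_\Phi$ to $\FF_{\LL,c_0}$. Applying the projector onto this summand, we see that
the image of $\kappa_{\LL,c_0}$ consists of the functions
\begin{equation}\label{lift-eq}
\theta_{\Phi,c_0}=\int_{K_0^-(\A_0)/K_0^-}\psi_0(-ac_0)\,\theta_{\Phi^a}\,da, \ \ \ \Phi\in\Sc(V(\A)).
\end{equation}

\subsection{Partial Fourier transform}

For a row $v=(x,y)\in V_0(\A_0)^2$ set
$$\eta(v)=\begin{pmatrix}-\lan x,y\ran/2&-q(y)\\ q(x)&\lan x,y\ran/2\end{pmatrix}, \ \ \ \ \Delta(v)=\la\bigl(\iota(x)y-x\iota(y)\bigr).$$
Thus $\Delta$ is a nondegenerate alternating form on $V_0$ with values in $K_0^-$. Also, $2\eta(v)$ is
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ times the Gram matrix of $v$, and $Jg^t=g^{-1}J$ for $g\in G$. Hence
\begin{equation}\label{equiv-eq}
\eta(vg)=\eta(v)^g \ \text{ for } g\in G(\A_0), \ \ \ \ \Delta(vm)=\det(m)\Delta(v) \ \text{ for } m\in\Mat_2(\A_0).
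\end{equation}
The Fourier transform in the coefficient of $\eps$,
$$\phi(x,y)=\int_{V_0(\A_0)}\psi_0(\lan t,y\ran)\,\Phi(x+\eps t)\,dt,$$
is an isomorphism $\Phi\mapsto\phi$ from $\Sc(V(\A))$ to $\Sc(V_0(\A_0)^2)$.

\begin{prop}\label{F-prop}
(i) The representation $r$ exists. In terms of $\phi$, the element $(1+\eps X)g$ acts by
\begin{equation}\label{model-eq}
\phi(v)\mapsto\psi_{\eta(v)}(X)\,\phi(vg).
\end{equation}

\noindent
(ii) One has
\begin{equation}\label{theta-eq}
\theta_\Phi(X,g)=\sum_{v\in V_0^2}\phi(vg)\,\psi_{\eta(v)}(X),
\end{equation}
and $\theta_{\Phi,c_0}$ is the part of this sum with $\Delta(v)=c_0$.
\end{prop}

\begin{proof}
(i) By \eqref{adj-eq} and \eqref{equiv-eq}, formula \eqref{model-eq} defines a representation of $G(\A)$. It remains to compare it with \eqref{Weil-eq}.
For $z=z_0+\eps z_1$ we have
$$\psi_C(zq(x+\eps t))=\psi_0\bigl(z_1q(x)+z_0\lan t,x\ran\bigr).$$
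So the first operator in \eqref{Weil-eq} sends $\phi(x,y)$ to $\psi_0(z_1q(x))\phi(x,y+z_0x)$. The second one sends $\Phi(x+\eps t)$ to
$$\iint\psi_0\bigl(\lan t,x'\ran+\lan t',x\ran\bigr)\Phi(x'+\eps t')\,dt'dx'=\int\psi_0(\lan t,x'\ran)\,\phi(x',x)\,dx',$$
so by Fourier inversion it sends $\phi(x,y)$ to $\phi(-y,x)$. Both results agree with \eqref{model-eq}.

\noindent
(ii) Poisson summation in $t$ gives $\sum_{x,t\in V_0}\Phi(x+\eps t)=\sum_{v\in V_0^2}\phi(v)$. Together with (i) this proves \eqref{theta-eq}.
Next, $\Phi^a(x+\eps t)=\Phi(x+\eps(t+ax))$, and $\lan ax,y\ran=-a\Delta(x,y)$ because $\iota(a)=-a$. So passing from $\Phi$ to $\Phi^a$ multiplies
$\phi(v)$ by $\psi_0(a\Delta(v))$. As $\Delta(vg)=\Delta(v)$, the integral \eqref{lift-eq} picks out the terms with $\Delta(v)=c_0$.
\end{proof}

\begin{remark}
In \cite{KP} our $\Delta(v)$ is written $\det(\iota(v),v)$, and the transform of $\Phi$ is a twisted function on $V(\A)^2$ whose restriction to $V_0(\A_0)^2$ is $\phi$.
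The definition of $r$ there also prescribes that $\operatorname{diag}(b,b^{-1})$, for $b=b_0(1+\eps s)$, acts by $\Phi(x)\mapsto|b_0|^2\Phi(bx)$.
This operator sends $\phi(x,y)$ to $\psi_0(-s\lan x,y\ran)\phi(b_0x,b_0^{-1}y)$, again in agreement with \eqref{model-eq}.
\end{remark}

\subsection{Double coverings and adjoint orbits}

\begin{lemma}\label{cover-lem}
For every $d\in F_0^*$ there is a flat double covering $\wt{C}\to C$, smooth over $A$, with $K=F[\sqrt d]$.
\end{lemma}

\begin{proof}
For each closed point $p$ write $d=u_pt_p^2$, where $t_p\in F^*$ and the reduction of $u_p\in\OO_{C,p}$ is a unit or a uniformizer.
This can be done modulo $\eps$, and the error lies in $1+\eps F_0$, so it is a square and can be absorbed into $t_p$. For almost all $p$ we take $t_p=1$.
Let $M\subset F$ be the line bundle with stalks $t_p^{-1}\OO_{C,p}$. Then $\OO_C\oplus M\sqrt d\subset F[\sqrt d]$ is a sheaf of algebras with stalks
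$\OO_{C,p}[y]/(y^2-u_p)$. Its relative spectrum $\wt{C}$ is flat of degree $2$ over $C$. The reduction $\wt{C}_0$ is regular by the choice of the $u_p$,
hence smooth over $k$. So $\wt{C}$ is smooth over $A$.
\end{proof}

\begin{theorem}\label{main-thm}
(i) For any data $(\wt{C}\to C,\LL,\alpha,c_0)$ as in Sec.\ \ref{setup-sec}, the set
$$\Om=\Om_{\LL,c_0}:=\{\eta(v)\ |\ v\in V_0^2,\ \Delta(v)=c_0\}$$
is a single $\Ga$-orbit, and $\kappa_{\LL,c_0}$ maps $\FF_{\LL,c_0}$ onto $\Sc_\Om$. Moreover, each $f\in\Sc_\Om$ is itself the theta series $\theta_\Phi$ of some
$\Phi\in\Sc(V(\A))$.

\noindent
(ii) Every regular semisimple orbit is of the form $\Om_{\LL,c_0}$. The covering $\wt{C}$ is connected if and only if $\Om_{\LL,c_0}$ is regular elliptic.
\end{theorem}

\begin{proof}
(i) Choose a basis $e=(e_1,e_2)$ of $V_0$ with $\Delta(e)=c_0$. The map $m\mapsto em$ identifies $\Mat_2(\A_0)$ with $V_0(\A_0)^2$.
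By \eqref{equiv-eq}, the solutions of $\Delta(v)=c_0$ in $V_0^2$ are the $e\ga$ with $\ga\in\Ga$, and $\eta(e\ga)=\eta(e)^\ga$.
Thus $\Om$ is the orbit of $\eta(e)$, and Proposition \ref{F-prop}(ii) reads
$$\theta_{\Phi,c_0}=P_{\eta(e)}(h), \ \ \text{ where } \ h(g)=\phi(eg).$$
Since $G(\A_0)$ is closed in $\Mat_2(\A_0)$, the functions $h$ obtained in this way are exactly the elements of $\Sc(G(\A_0))$. By Proposition \ref{P-prop},
the image of $\kappa_{\LL,c_0}$ is $\Sc_\Om$.

For the last assertion, take a compact open subgroup $U\subset\A_0$ with $U\cap F_0=0$, and multiply $\phi(em)$ by the characteristic function of the set
$\{\det m\in1+U\}$. This leaves $h$ unchanged and kills the terms of \eqref{theta-eq} with $\Delta(v)\neq c_0$. For the new $\Phi$ we get $\theta_\Phi=P_{\eta(e)}(h)$.

\noindent
(ii) Let $\eta=\left(\begin{smallmatrix}\mu&\nu\\ \la&-\mu\end{smallmatrix}\right)\in\fg(F_0)$ with $d:=-\det\eta=\mu^2+\la\nu\neq0$. As $\eta$ is not scalar, after
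conjugation we may assume that $\la\neq0$. Take $\wt{C}$ from Lemma \ref{cover-lem}, and set
$$\LL=\OO_{\wt{C}}, \ \ \ \alpha(1)=\la\varpi, \ \ \ c_0=2\sqrt d, \ \ \ e=\bigl(1,\ (\sqrt d-\mu)/\la\bigr).$$
Then $q=\la\Nm$, so
$$q(e_1)=\la, \ \ \ q(e_2)=-\nu, \ \ \ \lan e_1,e_2\ran=-2\mu, \ \ \ \Delta(e)=c_0.$$
Hence $\eta=\eta(e)\in\Om_{\LL,c_0}$. Finally, for any data we have $-\det\eta(v)=\Delta(v)^2/4$, and $c_0^2/4$ is a nonsquare in $F_0$ exactly when $K_0$ is a field.
\end{proof}

Theorem \ref{main-thm} and Lemma \ref{cusp-lem} give the following statement.

\begin{cor}
Every strongly cuspidal function on $\SL_2(F)\backslash\SL_2(\A)$ is a finite sum of theta series attached to connected double coverings of $C$, one for each
orbit occurring in its Fourier expansion.
\end{cor}

\begin{remark}
The isomorphism of Lemma \ref{split-lem} need not preserve the integer adeles. This does not matter for Theorem \ref{main-thm}, which concerns functions of all levels.
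The separate computations of spherical vectors and Hecke eigenvalues in \cite[Sec.\ 4.2 and Thm.\ 4.26]{KP} do depend on the integer adeles, and we do not reprove them.
\end{remark}

\end{document}
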